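# Perfect secret key from a quantum relay at any two-photon interference visibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that a quantum relay fed by two identical photon-pair sources yields one perfectly secret bit per four-fold coincidence, however low its Hong-Ou-Mandel visibility $V$. A test made of delay lines and phase modulators certifies this key against general attacks, with the sources and the relay untrusted. The visibility only sets the number of coincidences required, which for Gaussian sources is of order $1/V$ up to a logarithm. Photons therefore need not be purified. At equal multi-pair noise, the asymptotic key per pulse can be about 65 times that of Gaussian-filtered sources operated at $V=99\%$.

---

Quantum relays extend the reach of quantum cryptography by swapping entanglement between separate sources [1,2]. They are judged by the visibility $V$ of Hong-Ou-Mandel interference [3], and much effort has gone into raising it. Aboussouan *et al.* reached a net value of 99% with picosecond pumping and narrow filters [4], but such filtering lowers the heralding efficiency [5]. Engineered crystals have since given a spectral purity of 99.9% [6] and an unfiltered, zero-power visibility of 96.3% for polarization-entangled pairs [7]. For continuous pumping, the trade-off between rate and visibility was recently optimized [8]. In all these works, a visibility below one counts as an error to be removed.

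Here we prove that the part of this error caused by spectral entanglement within each pair costs no key at all. The relay output is a *private state* in the sense of Horodecki *et al.* [9], and for a flat Schmidt spectrum it is exactly their swap example. Such states have been synthesized with four polarization qubits [10], used virtually to treat noisy qubit preparation [11], and shown to be certifiable in finite dimension [12]. To our knowledge, it has not been noticed that an ordinary relay produces them. We first compute the exact key content of the relay output. We then describe an optical test, prove its security, and show that its sample size is nearly optimal. We end with multi-pair emission and a comparison with earlier approaches. No experiment is reported.

In the relay, source A emits one pair in the state $(|HH\rangle+|VV\rangle)|f_A\rangle/\sqrt2$. The normalized amplitude $f_A(t,t')$ describes the outer photon, sent to Alice, and the inner photon, sent to the central station. It includes all filters and gates. Source B serves Bob in the same way. If $\rho_A,\rho_B$ are the temporal states of the inner photons, then $V=\mathrm{Tr}\,\rho_A\rho_B$. The station has a 50/50 beam splitter, two polarizing splitters, and four detectors that resolve neither time nor frequency. It announces success on one horizontal and one vertical click, which has probability $1/2$.

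Let $a,b$ be the temporal modes of the outer photons, and $E,E'$ those of the absorbed horizontal and vertical photons. Alice writes 0 for horizontal polarization and Bob writes 0 for vertical. The horizontal click came from either A or B, so success leaves

$$
|\Psi\rangle=\tfrac1{\sqrt2}\Big(|00\rangle|f_A\rangle_{aE}|f_B\rangle_{bE'}+|11\rangle|f_A\rangle_{aE'}|f_B\rangle_{bE}\Big).\tag{1}
$$

A relative sign, fixed by the announced click pattern, has been absorbed by Alice. We give $EE'$ to the eavesdropper, Eve, and call $\gamma$ the state of Alice and Bob.

There are two established ways of using $\gamma$. In the first, the users look at polarization only. The key per coincidence is then

$$
K_{\rm pol}=1-h\big(\tfrac{1-V}{2}\big),\tag{2}
$$

where $h$ is the binary entropy. In the second, they first reduce each photon pair to two qubits by local operations with public outcomes, for example by filtering or by selecting on time tags [8]. For identical sources, every such method obeys

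$$
K_{\rm filt}\le\log_2(1+V).\tag{3}
$$

Both expressions, proved below, vanish with $V$. They can be evaded by rebuilding the station so that it resolves modes [13–15]. We leave the station unchanged and use the fact that $a$ and $b$ never reach Eve.

*If $\rho_A=\rho_B$, each coincidence gives exactly one secret bit. For arbitrary sources of finite Schmidt rank, the distillable key of $\gamma$ is*

$$
K=1+H(\rho_A)+H(\rho_B)-H\Big(\frac{\rho_A\otimes\rho_B+\rho_B\otimes\rho_A}{2}\Big),\tag{4}
$$

*where $H$ is the von Neumann entropy.*

Indeed, by Eq. (1) the users' bits are equal and uniform. Eve holds $\omega_0=\rho_A\otimes\rho_B$ for bit 0 and $\omega_1=\rho_B\otimes\rho_A$ for bit 1. These coincide when $\rho_A=\rho_B$, whether or not the photons are pure.

For Eq. (4) we use two published bounds. The rate $1-H(\bar\omega)+\frac12[H(\omega_0)+H(\omega_1)]$, with $\bar\omega=(\omega_0+\omega_1)/2$, is achievable [16], and it equals the right-hand side of Eq. (4). Conversely, the distillable key is at most the relative entropy to any separable state [9]. Dephasing the bits of $\gamma$ gives the separable state

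$$
\hat\gamma=\tfrac12\big(|00\rangle\langle00|+|11\rangle\langle11|\big)\otimes\tilde\rho_A\otimes\tilde\rho_B ,
$$

where the outer states $\tilde\rho_{A,B}$ have the same spectra as $\rho_{A,B}$. The relative entropy to $\hat\gamma$ is $H(\hat\gamma)-H(\gamma)$. Since $\Psi$ is pure, $H(\gamma)=H(\bar\omega)$, so the two bounds agree. If $a$ and $b$ are also given to Eve, her two states are pure with overlap $V$, and the same argument gives Eq. (2).

To prove Eq. (3), let $f_A=f_B$ have Schmidt weights $\lambda_i$. The $|00\rangle\langle11|$ block of $\gamma$ is $\frac12\sum\lambda_i\lambda_j|ij\rangle\langle ji|$. Partial transposition $\Gamma$ turns it into $\frac12\sum\lambda_i\lambda_j|ii\rangle\langle jj|$, a positive operator of trace $V/2$. Hence

$$
\|(\gamma-\hat\gamma)^\Gamma\|_1=V,\qquad\|\gamma^\Gamma\|_1\le1+V.\tag{5}
$$

Local operations and public communication do not increase the last norm on average [17].

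Now let $\tau$ be a two-qubit output. Its partial transpose has at most one negative eigenvalue $-\nu$ [18], with an eigenvector $|\psi\rangle=c_0|00\rangle+c_1|11\rangle$ in Schmidt form. The operator $\Omega=|\psi\rangle\langle\psi|+c_0c_1(|01\rangle\langle01|+|10\rangle\langle10|)$ has $\Omega^\Gamma\ge0$ and trace at most 2. So $\tau+\nu\Omega^\Gamma$ dominates $\tau$ and has a positive partial transpose, which for two qubits makes it separable [19]. Its trace is at most $1+2\nu=\|\tau^\Gamma\|_1$. The relative entropy of $\tau$ to its normalized version is therefore at most $\log_2\|\tau^\Gamma\|_1$. Averaging over outcomes and using the concavity of the logarithm gives Eq. (3).

Equation (4) assumes that the state is known. In practice the users must verify it without trusting the sources or the station. Let their input gates pass $N$ time slots of duration $\Delta$, so that the temporal space of a photon is $\mathbb C^N\otimes L^2[0,\Delta)$. Let $S$ exchange the slot numbers of the two outer photons. The quantity that replaces $V$ is the *exchange visibility*

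$$
v=\langle T\rangle,\qquad T=\big(|00\rangle\langle11|+|11\rangle\langle00|\big)\otimes S.\tag{6}
$$

*For the state (1),*

$$
v\ge|\langle f_A|f_B\rangle|^2-(2\beta\Delta/\pi)^2,\tag{7}
$$

*where the bandwidth $\beta$ is defined by $\beta^2=\max_{A,B}\iint|\partial_tf|^2\,dt\,dt'$, with $t$ inside the gate and envelopes referred to a common carrier.*

To see this, write the full exchange of $a$ and $b$ as $S(1-2P)$, where $P$ is the antisymmetric projector on the two intra-slot spaces. Then $v=\mathrm{Re}\,\langle f_Af_B|1-2P|f_Bf_A\rangle$, with the first factor on $aE$ and the second on $bE'$. By the Poincaré-Wirtinger inequality, each outer photon has weight at most $w=(\beta\Delta/\pi)^2$ outside the functions that are constant on every slot. Since $P$ annihilates the product of two constants, both $\|Pf_Af_B\|^2$ and $\|Pf_Bf_A\|^2$ are at most $2w$. The Cauchy-Schwarz inequality gives Eq. (7). Thus $v\to1$ for short slots as soon as the two *pairs* are alike, even when $V$ is close to zero.

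The observable $T$ is nonlocal, but the standard expansion of a swap in shifts and phases makes it locally measurable. Each user delays the vertical polarization by $d$ slots and applies to it a staircase phase, that is, the operator

$$
U=\sum_m e^{i(\varphi+2\pi km/N)}|m\rangle\langle m-d|.
$$

Each then measures in the diagonal basis, with detectors open long enough for the delayed light. They share the settings $|d|<N$, $k\in\{0,\dots,N-1\}$ and $\varphi\in\{0,\pi/2\}$. The product $Y=\pm1$ of their results is the observable

$$
|00\rangle\langle11|\otimes U\otimes U^\dagger+|01\rangle\langle10|\otimes U\otimes U+\text{H.c.}\tag{8}
$$

We consider two tests. Each returns a score $\hat q$ that estimates the phase error $Q=(1-T)/2$.

The *phase-ramp test* needs no time resolution in the detectors. All settings are uniform. Averaging over $\varphi$ removes the second term of Eq. (8). Within the gates, averaging over $k$ turns $U\otimes U^\dagger$ into $\sum_m|m\rangle\langle m-d|\otimes|m-d\rangle\langle m|$, whose sum over $d$ is $S$. The mean of $Y$ is thus $\langle T\rangle/(2N-1)$. The score $\hat q=[1-(2N-1)Y]/2$ has mean $\langle Q\rangle$ in every state.

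The *time-tag test* sets $k=0$ and records the detection slots. With probability $1/(2N)$, the users measure their key bits and count an error if these differ. Otherwise they draw $d$ and $\varphi$ uniformly. They then count an error if $Y=-1$ and both clicks fall in the same slot $m$, with $m$ and $m-d$ inside the gate. The two slot projectors are

$$
P_A=|0,m\rangle\langle0,m|+|1,m-d\rangle\langle1,m-d|,\qquad
P_B=|1,m\rangle\langle1,m|+|0,m-d\rangle\langle0,m-d| ,
$$

and the error operator is $(P_A\otimes P_B)(1-Y)/2$. Let $\Pi$ project on equal bits. Averaging over $\varphi$ and summing over $m$ and $d$ gives $(\Pi-T)/2$ plus a positive operator supported on $1-\Pi$. The key-bit setting contributes $1-\Pi$. If $\xi\in\{0,1\}$ indicates an error, the score $\hat q=2N\xi$ therefore has mean at least $\langle Q\rangle$, with equality when there are no bit errors.

The protocol is as follows. A round is retained when the station announces success and each user registers exactly one photon. The users collect $J$ blocks of $L\ge2$ retained rounds. One uniformly chosen round per block is tested, and the other $n'=J(L-1)$ rounds give raw key. Positions and settings come from a shared secret seed. This costs at most $\log_2(4N^2L)$ bits per block, or $\log_2(4NL)$ with time tags. A setting is reused until its round is retained, and nothing about it is disclosed before the end. The users abort if the average score exceeds $q_0$. Otherwise they correct and verify their strings, disclosing $\ell_{\rm EC}$ bits in all, and apply two-universal hashing.

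We assume that the users' detectors distinguish one photon from several. We also assume that their analyzers are ideal, apart from a loss independent of mode, polarization and setting. Nothing is assumed about the incoming light.

*For $0<q_0<q\le1/2$, put*

$$
\delta=e^{-J(q-q_0)^2/C},\qquad C=\begin{cases}2N^2&\text{phase ramp,}\\ 8Nq&\text{time tags.}\end{cases}\tag{9}
$$

*Against any attack, a key of length*

$$
\ell\le n'[1-h(q)]-\ell_{\rm EC}-\log_2(1/\delta)\tag{10}
$$

*is $3\sqrt\delta$-secret: its trace distance from a uniform string independent of Eve, weighted by the acceptance probability, is at most $3\sqrt\delta$.*

The proof follows the complementarity and sampling methods of Refs. [20,21]. The users' loss can be moved into the channel, and photon number commutes with the analyzers. We may therefore suppose that they store all retained photons before reading the seed. The stored state is arbitrary and is purified by Eve.

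Add to each round a fictitious qubit $c$ in the state $|+\rangle$, and define, with Pauli operators $X$ and $Z$,

$$
\Sigma=X_AX_B\,S\,[\Pi+(1-\Pi)Z_c].
$$

This operator is Hermitian and unitary, flips Alice's bit, and satisfies $\langle+|\Sigma|+\rangle=T$. Imagine measuring $\Sigma$ on all key rounds, and let $p$ be the fraction of results $-1$ in one block. Because the tested position is uniform, in any state of the block

$$
\mathbb E\,p=\frac1L\sum_{j=1}^L\langle Q_j\rangle\le\mathbb E\,\hat q .
$$

Call a run *bad* if the test accepts while the average of $p$ over the blocks exceeds $q$. We show that this has probability at most $\delta$.

For the phase ramp, $p-\hat q$ has zero mean and lies in an interval of length $2N$. Hoeffding's lemma [22] gives $\mathbb E\,e^{s(p-\hat q)}\le e^{s^2N^2/2}$. The left side is the expectation of a positive operator on the block, and the inequality holds in every state, so it bounds the norm of that operator. Norms multiply under tensor products, so the bounds of the $J$ blocks multiply even if Eve entangles them. Markov's inequality with $s=(q-q_0)/N^2$ then gives $\delta$.

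For time tags, put $\kappa=1/(2N)$ and $u=1-q_0/q$. We have

$$
(1+\kappa u)^p(1-u)^\xi\le1+\kappa up-u\xi ,
$$

and the right side has mean at most 1. By the same norm argument, the product of the left sides over all blocks has mean at most 1. In a bad run $\sum\xi\le J\kappa q(1-u)$, so the logarithm of this product is at least

$$
Jq\big[\ln(1+\kappa u)+\kappa(1-u)\ln(1-u)\big]\ge\tfrac12Jq\kappa(1-\kappa)u^2\ge\frac{J(q-q_0)^2}{8Nq}.
$$

Here we used $\ln(1+y)\ge y-y^2/2$, $(1-u)\ln(1-u)\ge-u+u^2/2$ and $\kappa\le1/2$. Markov's inequality again gives $\delta$.

Return now to the real protocol, where $\Sigma$ is not measured. For each accepted test record $r$, let $\psi_r$ be the unnormalized pure state of the key rounds and Eve, who also receives whatever remains of the tested rounds. Let $\phi_r=\sum_y\phi_{r,y}$ be its projection on the strings $y$ of $\Sigma$ eigenvalues with at most $qn'$ minus signs. There are at most $2^{n'h(q)}$ such strings. We have shown that $\sum_r\|\psi_r-\phi_r\|^2\le\delta$. Replacing $\psi_r$ by $\phi_r$ thus changes the state by at most $\sum_r\|\psi_r\|\,\|\psi_r-\phi_r\|\le\sqrt\delta$ in trace distance.

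In each $\phi_{r,y}$, Alice's string is uniform and independent of Eve. This is because $\Sigma_j$ flips her $j$th bit, does not act on Eve, and changes the vector only by a sign. Moreover,

$$
|\phi_r\rangle\langle\phi_r|\le2^{n'h(q)}\sum_y|\phi_{r,y}\rangle\langle\phi_{r,y}| .
$$

In $\phi_r$, Alice's string therefore has conditional min-entropy at least $n'[1-h(q)]$. Disclosing $\ell_{\rm EC}$ bits lowers it by at most $\ell_{\rm EC}$, and hashing a string of min-entropy $H_{\min}$ to $\ell$ bits leaves a distance at most $\frac12 2^{(\ell-H_{\min})/2}$ from ideal [23]. By Eq. (10) this is at most $\sqrt\delta/2$. Restoring $\psi_r$ in the real and the ideal state adds $2\sqrt\delta$, which completes the proof.

With the phase-ramp test and an honest relay of bit error rate $e$, let $J\to\infty$, then let $q_0,q\to(1-v)/2$ and $L\to\infty$. The key per coincidence, net of the seed, tends to

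$$
K_{\rm cert}=1-h(e)-h\big(\tfrac{1-v}{2}\big).\tag{11}
$$

For identical single-pair sources, Eq. (7) gives $K_{\rm cert}\to1$ as $\Delta\to0$, at any $V$. The Hong-Ou-Mandel visibility keeps one role, which no protocol can remove.

*Take identical sources. Suppose a protocol uses $n$ coincidences, arbitrary local operations, public communication and a seed of $\ell_0$ bits. Suppose it outputs $\ell\ge\ell_0+1$ bits with probability at least $3/4$ when the station is honest. If its output is within trace distance $\epsilon=1/16$ of an ideal shared key for every station, then*

$$
n\ge\frac{\ln2}{V}.\tag{12}
$$

The argument rests on the local indistinguishability of $\gamma$ and $\hat\gamma$, an idea used for key repeaters in Refs. [24,25]. A dishonest station can measure the polarization of each inner photon and announce success, with a random click pattern, when they differ. This prepares $\hat\gamma$ at the honest rate and reveals the bits to Eve.

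Let $p_{\rm acc}$ be the acceptance probability under this attack. Given Eve's record, the transcript and the seed, the users' outputs are independent. For each seed value, Eve samples Bob's output from its conditional distribution. Her list of at most $2^{\ell_0}$ strings contains Alice's accepted key at least as often as Bob agrees with Alice, that is, with probability at least $p_{\rm acc}-\epsilon$. Security limits this probability to $p_{\rm acc}/2+\epsilon$. Hence $p_{\rm acc}\le1/4$.

The acceptance operator $M$ and its complement are both separable, so $0\le M^\Gamma\le1$. Expanding $\gamma=\hat\gamma+(\gamma-\hat\gamma)$ and using Eq. (5), we find

$$
\tfrac12\le\mathrm{Tr}\,M(\gamma^{\otimes n}-\hat\gamma^{\otimes n})\le\tfrac12\big\|(\gamma^{\otimes n}-\hat\gamma^{\otimes n})^\Gamma\big\|_1\le\tfrac12\big[(1+V)^n-1\big],
$$

which gives Eq. (12).

The time-tag test meets this bound up to a logarithm. An unchirped Gaussian source whose outer photon has rms duration $\sigma_t$ has $V=1/(2\sigma_t\beta)$. A gate of a few $\sigma_t$ changes $V$ and $\beta$ only by constant factors. By Eq. (7), $N=O(1/V)$ slots then bring the honest mean score below $q_0/4$, and the test accepts with probability at least $3/4$. At any fixed security level and any fixed key fraction below one, Eqs. (9) and (10) require $J=O(N)$, and repaying the seed requires $L=O(\log N)$. So $n=O(V^{-1}\log V^{-1})$ coincidences suffice as $V\to0$.

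As an example, take $V=0.1$, a gate of $5\sigma_t$ and $N=100$, so that $(1-v)/2<0.013$. Choose $q_0=0.02$, $q=0.05$, $L=100$ and $J=2.1\times10^6$. The time-tag protocol then gives 0.55 net bit per coincidence, with secrecy better than $2\times10^{-10}$. Equations (2) and (3) allow less than 0.008 and 0.15, even for infinitely long keys. The phase-ramp test would need 500 times as many blocks.

It remains to include multiple pairs. We do so at all orders in the gain, and at leading order in the transmissions $\eta_o,\eta_i\ll1$ of the outer and inner arms. Let each polarization of each source be an independent copy of the same zero-mean Gaussian twin beam, with mean photon numbers $\mu_o,\mu_i$. Let $g(t,t')=\langle\hat a(t)\hat c(t')\rangle$ be the correlation of its outer and inner fields. Define

$$
G=gg^\dagger,\qquad\mu=\mathrm{Tr}\,G,\qquad x=\frac{2\mu_o\mu_i}{\mu},\qquad\eta_h=\frac{\mu^2}{\mu_o\mu_i}.
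$$

Here $x$ measures accidental coincidences. At low gain, $\eta_h$ is the product of the two heralding efficiencies [5].

At this order, the retained state is given by normally ordered moments, which factorize over polarization. For one polarization, let $\hat n$ count the photons in the output $(\hat c_A\pm\hat c_B)/\sqrt2$, and let $\hat a,\hat b$ be the outer fields. Wick's theorem gives

$$
\begin{aligned}
&\langle\hat n\rangle=\mu_i,&&\int\langle\hat a^\dagger\hat n\,\hat a\rangle\,dt=\tfrac\mu2(1+x),\\
&\langle\hat b^\dagger(t')\hat n\,\hat a(t)\rangle=\pm\tfrac12G(t,t'),\qquad&&\iint\langle\hat a^\dagger\hat b^\dagger\hat n\,\hat b\,\hat a\rangle\,dt\,dt'=\mu\mu_o+\mu_i\mu_o^2 .
\end{aligned}
$$

For each of the four click patterns, equal bits thus have weight $\frac12\mu^2(1+x)^2$ and unequal bits have weight $\frac12\mu^2(2x+x^2)$. The $|00\rangle\langle11|$ block is $\frac14G\otimes G$ times the exchange of $a$ and $b$. After normalization, it is the single-pair block for $f=g/\sqrt\mu$, multiplied by

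$$
W=\frac1{1+4x+2x^2}.
$$

Hence $e=(1-W)/2$, and $v\to W$ for short slots, whereas polarization analyzers see only $WV$. With $\mu=\eta_hx/2$, Eq. (11) gives the key per pump pulse

$$
R=\frac{\eta_o^2\eta_i^2\,\eta_h^2\,x^2}{2W}\Big[1-2h\big(\tfrac{1-W}{2}\big)\Big].\tag{13}
$$

The purity of the photons does not appear. At a given noise level $x$, a source matters only through $\eta_h$.

Table I compares the three ways of using the relay. The exchange test is strictly better than the other two for every $V<1$, and Eq. (4) shows that no protocol can extract more from the same state.

**TABLE I.** Asymptotic secret bits per four-fold coincidence for identical single-pair sources. The references only indicate where such a purity or visibility was reported. The entries are calculated, and attribute the whole of $1-V$ to spectral entanglement.

| $V$ | Polarization only, Eq. (2) | Any reduction to qubits, upper bound (3) | This work |
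|---|---|---|---|
| 0.999 [6] | 0.994 | 0.9993 | 1 |
| 0.99 [4] | 0.955 | 0.993 | 1 |
| 0.963 [7] | 0.867 | 0.973 | 1 |
| 0.5 | 0.189 | 0.585 | 1 |
| 0.1 | 0.0072 | 0.138 | 1 |
| 0.01 | $7.2\times10^{-5}$ | 0.0144 | 1 |

For broadband waveguides such as those of Ref. [4], the main gain comes from $\eta_h$. Take a Gaussian pump and Gaussian filters, and let $r_o,r_i$ be the filter variances divided by the pump variance. At low gain, the Gaussian integrals of Ref. [5] give

$$
\eta_h=\frac{\sqrt{r_or_i}}{1+r_o+r_i},\qquad V^2=\frac{1+r_o+r_i}{(1+r_o)(1+r_i)} .
$$

The inequality $r_o+r_i\ge2\sqrt{r_or_i}$ then implies $\eta_h^{-1}\ge1+(1-V^2)^{-1/2}$. So $V=99\%$ forces $\eta_h<0.124$. With a long pump pulse, $\eta_h$ tends instead to $1/2$ for equal Gaussian filters and to 1 for matched flat-top channels. At equal $x$, the coincidence rate rises by factors of about 16 and 65, while the phase error decreases. These factors refer to operation at $V=99\%$; a conventional relay can recover part of them by accepting a lower visibility. A perfect single-mode source has $\eta_h=(1-x/2)^{-2}$, and $R>0$ requires $x<0.07$. An unengineered waveguide thus approaches more than 86% of the rate (13) of that ideal source.

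The timing requirement changes too. Reference [4] needs the coherence time of the photons to exceed the pump duration. Here, an offset $t_0$ between the lasers shifts both photons of a pair together. For gates that contain the pulses, it gives

$$
|\langle f_A|f_B\rangle|^2=|\mathbb E\,e^{i\omega_+t_0}|^2\ge1-t_0^2\,\mathrm{Var}\,\omega_+ ,
$$

where $\omega_+$ is the sum frequency of the pair. In the Gaussian model, $\mathrm{Var}\,\omega_+$ is at most the pump variance, whatever the filters. Transform-limited 100 ps pulses therefore lose less than 0.3% of exchange visibility to an rms jitter of 4 ps.

These gains have costs and limits. The test rounds need modulators or detectors faster than the coherence time, and path lengths and slot clocks must be aligned on that scale. The delay lines must be phase stable, and the pump frequencies must agree to within the pump bandwidth. The required number of coincidences is large, and our security proof does not cover threshold detectors or imperfect analyzers. Finally, the result concerns secret key across one station. The distillable entanglement stays bounded by $\log_2(1+V)$ [17], so teleportation through this station still needs a high visibility. For cryptography, however, identical sources are enough, and their photons need not be pure.

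---

[1] D. Collins, N. Gisin, and H. de Riedmatten, J. Mod. Opt. **52**, 735 (2005).

[2] A. Scherer, B. C. Sanders, and W. Tittel, arXiv:1012.5675.

[3] C. K. Hong, Z. Y. Ou, and L. Mandel, Phys. Rev. Lett. **59**, 2044 (1987).

[4] P. Aboussouan, O. Alibart, D. B. Ostrowsky, P. Baldi, and S. Tanzilli, Phys. Rev. A **81**, 021801(R) (2010).

[5] E. Meyer-Scott *et al.*, Phys. Rev. A **95**, 061803(R) (2017), arXiv:1702.05501.

[6] T. Faleo *et al.*, arXiv:2510.06196.

[7] M. Grayson *et al.*, arXiv:2602.10317.

[8] B. Baghdasaryan *et al.*, arXiv:2602.21050.

[9] K. Horodecki, M. Horodecki, P. Horodecki, and J. Oppenheim, Phys. Rev. Lett. **94**, 160502 (2005).

[10] K. Dobek, M. Karpiński, R. Demkowicz-Dobrzański, K. Banaszek, and P. Horodecki, Phys. Rev. Lett. **106**, 030501 (2011).

[11] J. E. Bourassa, I. W. Primaatmaja, C. C. W. Lim, and H.-K. Lo, arXiv:2007.08299.

[12] K. Horodecki, M. Horodecki, P. Horodecki, D. Leung, and J. Oppenheim, Phys. Rev. Lett. **100**, 110502 (2008); arXiv:quant-ph/0608195.

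[13] M. Halder *et al.*, Nat. Phys. **3**, 692 (2007).

[14] S. Merkouche, V. Thiel, A. O. C. Davis, and B. J. Smith, arXiv:2102.03485.

[15] Y. Tsujimoto *et al.*, arXiv:2608.18666.

[16] I. Devetak and A. Winter, Proc. R. Soc. A **461**, 207 (2005).

[17] G. Vidal and R. F. Werner, Phys. Rev. A **65**, 032314 (2002).

[18] A. Sanpera, R. Tarrach, and G. Vidal, Phys. Rev. A **58**, 826 (1998).

[19] M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Lett. A **223**, 1 (1996).

[20] M. Koashi, New J. Phys. **11**, 045018 (2009).

[21] N. J. Bouman and S. Fehr, in *Advances in Cryptology, CRYPTO 2010*, p. 724.

[22] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

[23] R. Renner, arXiv:quant-ph/0512258; F. Furrer, J. Åberg, and R. Renner, Commun. Math. Phys. **306**, 165 (2011).

[24] S. Bäuml, M. Christandl, K. Horodecki, and A. Winter, Nat. Commun. **6**, 6908 (2015).

[25] M. Christandl and R. Ferrara, Phys. Rev. Lett. **119**, 220506 (2017).
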